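# Hiring Under Uncertainty: A Smaller Adaptivity Gap and an Efficient Approximation Scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the hiring problem of Purohit, Gollapudi and Raghavan, a firm makes at most $t$ sequential offers to candidates who accept with known probabilities. They gave a 2-approximation for filling $k$ positions, and a 10-approximation for the more general knapsack setting with salaries and a budget. We obtain a $(1+\varepsilon)$-approximation for the knapsack setting, and hence for both problems. It never exceeds the budget or the deadline, and takes $O(n\log^2 n)+2^{\tilde O(1/\varepsilon^3)}$ operations. We also address their question of whether the factor 2 is tight for their own algorithm. We prove that its ratio and the adaptivity gap are at most $5/4$ and more than $1.146$. The best published bounds were about $1.371$ and $1.079$.

## 1. Introduction

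A firm that has finished interviewing still has to decide who gets the next offer. An offer to a strong candidate may be declined and waste scarce time. An offer to a safe candidate uses up a position, or money, that could have gone to someone better. The best choice depends on all earlier answers, so an optimal strategy is a decision tree that can be exponentially large. This raises two questions: *how much does a simple strategy lose, and how close to optimal can an efficient algorithm get?*

We use the model of Purohit et al. (2019). There are $n$ candidates. Candidate $i$ has value $v_i\ge0$ and accepts an offer with probability $p_i$, independently of the others. The firm makes at most $t$ offers, one at a time and at most one per candidate, and must hire everyone who accepts. It maximizes the expected total value of its hires. We write $\mathsf{opt}$ for the value of the best adaptive strategy.

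In the *sequential hiring problem* there are $k$ positions. In the *knapsack hiring problem* candidate $i$ has a size $s_i\ge 0$, the budget is $B$, and an offer must fit in the remaining budget. Sequential hiring is the case $s_i=1$, $B=k$.

A strategy for sequential hiring is *value-ordered* if its offers go out in non-increasing order of value. It is *non-adaptive* if it follows a fixed list until the positions are full. The dynamic program $\mathsf{seqalg}$ of Purohit et al. is value-ordered and is at least as good as every non-adaptive strategy. Their main result is that $\mathsf{seqalg}\ge\mathsf{opt}/2$.

### 1.1 Our Contributions

- In Section 2 we improve the analysis of $\mathsf{seqalg}$.

  **Theorem 1.** *Every instance of sequential hiring has a non-adaptive strategy of value at least $\frac45\mathsf{opt}$. Hence $\mathsf{seqalg}$ is a $5/4$-approximation.*

  We also show that value-ordered strategies cannot achieve the ratio $1.146$, and that their worst-case ratio is $1+(1+o(1))/\sqrt{2\pi k}$ as $k\to\infty$.

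- In Section 3 we give up value order and get arbitrarily close to the optimum, with arbitrary sizes.

  **Theorem 2.** *For every $\varepsilon\in(0,1/2)$, a strategy for knapsack hiring of value at least $(1-\varepsilon)\mathsf{opt}$ can be computed in $O(n\log^2n)+2^{O(\varepsilon^{-3}\log^4(1/\varepsilon))}$ arithmetic operations. The strategy respects the budget and the deadline in every realization.*

- In Section 4 we show that a dependence of the form $2^{\mathrm{poly}(1/\varepsilon)}$ is necessary under the Exponential Time Hypothesis (ETH).

### 1.2 Related Work

Epstein and Ma (2024) gave a non-adaptive strategy for sequential hiring that earns a $1-e^{-k}k^k/k!$ fraction of an LP bound, and showed this to be tight for their LP. Since $\mathsf{seqalg}$ is optimal for $k=1$, its ratio is therefore at most $1/(1-2e^{-2})\approx1.371$. Like Purohit et al., we analyze a random path of the optimal tree, an idea used by Gupta et al. (2017). Comparison with a Poisson variable also underlies the bounds of Yan (2011) and of Epstein and Ma.

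The closest algorithmic work is the PTAS of Segev and Stein (2026) for sequential hiring, which runs in time $n^{O(1)}t^{2^{\tilde O(1/\varepsilon^2)}}$. It treats small and large $k$ separately and does not cover the knapsack setting, where one team can mix a few expensive hires with many cheap ones. We borrow two of their devices: raising tiny acceptance probabilities, and offering to a block of candidates until one accepts.

For stochastic knapsack (Dean et al., 2004), the schemes of Bhalgat et al. (2011) and Li and Yuan (2013) enlarge the capacity by a factor $1+\varepsilon$. Without extra capacity, Ma (2014) obtains the ratio $2+\varepsilon$. Those schemes, and the frameworks of Fu et al. (2018) and Segev and Singla (2021), simplify the optimal decision tree. We shrink the instance instead, rounding sizes by rank as in bin packing (Fernandez de la Vega and Lueker, 1981; Karmarkar and Karp, 1982).

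## 2. Hiring Problem: What does it cost to make offers in order of value?

Throughout this section $k\ge2$. Let $f_k(\mu)=\mathbb E\min\{k,\mathrm{Poi}(\mu)\}$. This function is increasing and concave, with
$$f_k'(\mu)=\Pr[\mathrm{Poi}(\mu)<k],\qquad f_k''(\mu)=-\Pr[\mathrm{Poi}(\mu)=k-1].$$

### 2.1 An example

**Example 1.** Fix $c,\tau>0$ and let $t$ be large. There is one *sure* candidate with $(p,v)=(1,1)$. There are $t$ *ordinary* candidates with $(p,v)=(\tau/t,1)$ and $t$ *long shots* with $(p,v)=(t^{-2},c\tau t)$.

A good strategy fills $k-1$ positions with ordinary candidates, spends any spare time on long shots, and ends with the sure candidate. A value-ordered strategy must try the long shots first, before it knows how much time it can spare. Appendix A.1 derives both of our lower bounds from this example.

The example also points to the special role of the last position. To fill it reliably, a strategy needs either one candidate who is likely to accept or a long list of alternatives. A non-adaptive strategy benefits in both cases, and we now quantify this.

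### 2.2 Establishing an adaptivity gap of 5/4

Fix an optimal deterministic strategy, and let $o(A)$ be its expected number of hires from a set $A$. For $\theta\ge0$ let $A_\theta=\{i:v_i>\theta\}$. Then $\mathsf{opt}=\int_0^\infty o(A_\theta)\,d\theta$.

Offering to a set $S$ of at most $t$ candidates in order of value earns
$$\int_0^\infty\mathbb E\min\{k,N_\theta\}\,d\theta,\tag{1}$$
where $N_\theta$ counts the members of $S\cap A_\theta$ who would accept. We compare the two integrands.

Run the optimal strategy until $k-1$ candidates have accepted or it stops, and let $H$ be the set that received offers. Let $L$ be the set that would receive offers afterwards if all further answers were rejections. Then $|H\cup L|\le t$. Define
$$M(A)=\mathbb E\sum_{i\in(H\cup L)\cap A}p_i,\qquad b(A)=\mathbb E\max_{i\in L\cap A}p_i,$$
where an empty maximum is $0$.

**Lemma 1.** *For every set $A$ and every $y\in(0,1]$,*
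$$o(A)\le k+y\,(M(A)-k)+(1-b(A))\,y\ln y.$$

*Proof.* Condition on $H$ and $L$. Let $m$ and $\beta$ be the sum and the maximum of $p_i$ over $L\cap A$, and let $Q=\prod_{i\in L\cap A}(1-p_i)$. We claim that
$$Q\ge y(1-m)-(1-\beta)\,y\ln y.$$
If $\beta=1$, the right side is at most $0$. Otherwise $1-p\ge e^{-p/(1-\beta)}$ for all $p\le\beta$. Thus $Q\ge(1-\beta)e^{-u}$ with $u=(m-\beta)/(1-\beta)$, and the claim follows from $e^{-u}\ge y(1-u-\ln y)$.

A $k$-th hire from $A$ occurs with conditional probability at most $1-Q$. Let $a$ be the expected number of hires from $H\cap A$. A candidate's answer is independent of whether that candidate lies in $H$, so $a+\mathbb Em=M(A)$. Since $a\le k-1$,
$$o(A)\le ya+(1-y)(k-1)+1-\mathbb EQ .$$
Substituting the bound on $Q$ proves the lemma. ∎

We next round the marginals of $H\cup L$ in a way that retains the benefit of a large $b(A_\theta)$, for all $\theta$ at once. Steps 3 and 4 below are systematic sampling (Madow, 1949).

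**Procedure 1** (RoundGivenTree)

1. Set $x_i=\Pr[i\in H\cup L]$. Call $i$ *fractional* if $0<x_i<1$.
2. While there are fractional $i\ne j$ with $p_i\ge p_j$ and $v_i\ge v_j$, move weight from $x_j$ to $x_i$ until one of them is integral.
3. Lay out the fractional candidates from left to right in decreasing order of value, as adjacent intervals of lengths $x_i$.
4. Take a uniformly random translate of $\mathbb Z$. Let $S$ consist of the candidates with $x_i=1$ and those whose interval contains a point of the translate.

Since $\sum_i x_i\le t$, we have $|S|\le t$. After step 2, acceptance probabilities increase from left to right.

We use two standard comparisons (see Hoeffding, 1956). If $Z$ is a sum of independent integer variables, then $\mathbb E\min\{k,Z\}$ does not increase when

- **(a)** a summand $\mathrm{Ber}(p)$ is replaced by $\mathrm{Poi}(p)$, or
- **(b)** the parameters of two Bernoulli summands are moved closer together, keeping their sum.

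For (a), a concave function on the non-negative integers lies below the line through its values at $0$ and $1$. For (b), the product of the two parameters grows, and its coefficient is a second difference of a concave function.

**Lemma 2.** *For every $\theta$ there are $\nu\ge0$ and $q_1,q_2\in[0,1]$ such that the independent sum $X=\mathrm{Poi}(\nu)+\mathrm{Ber}(1-q_1)+\mathrm{Ber}(1-q_2)$ satisfies*
$$\mathbb E\min\{k,N_\theta\}\ge\mathbb E\min\{k,X\},\qquad \mathbb EX\ge M(A_\theta),\qquad q_1q_2\le1-b(A_\theta).$$
*The first expectation includes the random choice of $S$.*

*Proof.* Write $A=A_\theta$ and $w(u)=\sum_{i\in A:\,p_i>u}x_i$. Before step 2 we have $\int_0^1w=M(A)$, and $w(u)\ge\Pr[\max_{i\in L\cap A}p_i>u]$ by the union bound. Step 2 never decreases $w(u)$, so afterwards
$$\int_0^1w(u)\,du\ge M(A),\qquad\int_0^1\min\{1,w(u)\}\,du\ge b(A).\tag{2}$$

*The probabilities in $S\cap A$.* The fractional members of $A$ with $p_i>u$ occupy an interval whose right endpoint does not depend on $u$. Let $U$ be the distance from this endpoint to the nearest point of the translate on its left. Then $U$ is uniform on $(0,1)$. Including the candidates with $x_i=1$, almost surely
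$$|\{i\in S\cap A:p_i>u\}|=|\{j\in\mathbb Z_{\ge0}:U+j<w(u)\}|\quad\text{for all }u\in[0,1].$$

Let $\pi(z)$ be the length of $\{u\in[0,1]:w(u)>z\}$. This function is non-increasing, and $\pi(z)>u$ exactly when $w(u)>z$. So the probabilities in $S\cap A$, padded with zeros, are $\pi(U),\pi(U+1),\pi(U+2),\dots$. By (2), their expected sum is at least $M(A)$, and $\beta=\pi(U)$ has mean at least $b(A)$.

*Reduction to two Bernoulli variables.* Fix $U$, and for $j\ge1$ put
$$\Delta_j=\sum_{i\ge j}\big(\pi(U+i)-\pi(i+1)\big).$$
Telescoping gives $0\le\Delta_j\le\pi(j)$, and $\Delta_j=0$ for large $j$. Going down from a large $j$ to $j=1$, replace the pair of parameters $(\pi(U+j),\Delta_{j+1})$ by $(\pi(j+1),\Delta_j)$. The sum is unchanged and $\Delta_{j+1}\le\pi(j+1)\le\pi(U+j)$, so (b) applies.

We are left with the parameters $\beta,\Delta_1,\pi(2),\pi(3),\dots$. By (a), all but the first two may be replaced by $\mathrm{Poi}(\nu)$, where $\nu=\sum_{j\ge2}\pi(j)$ does not depend on $U$. None of these replacements changes the mean.

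*Averaging over $U$.* Let $Y$ be distributed as $\mathrm{Ber}(\beta)+\mathrm{Ber}(\Delta_1)$ given $U$, and consider the quadratic
$$\chi(z)=\mathbb E\big[(z-1+\beta)(z-1+\Delta_1)\big].$$
It is positive outside $[0,1]$. Also $\chi(1-\pi(1))\le0$, because $\Delta_1\le\pi(1)\le\beta$. Hence it has roots $q_1,q_2\in[0,1]$. (This is the familiar common-interlacing argument.)

The roots satisfy $q_1+q_2=2-\mathbb EY$ and $q_1q_2=\Pr[Y=0]$. These two numbers determine a law on $\{0,1,2\}$, so $Y$ is distributed as $\mathrm{Ber}(1-q_1)+\mathrm{Ber}(1-q_2)$. Finally, $\Pr[Y=0]\le1-\mathbb E\beta\le1-b(A)$. ∎

What remains is an inequality in three real variables, proved in Appendix A.2.

**Claim 3.** *Let $X=\mathrm{Poi}(\nu)+\mathrm{Ber}(1-q_1)+\mathrm{Ber}(1-q_2)$ and $M=\mathbb EX$. Suppose that $o\le k+y(M-k)+q_1q_2\,y\ln y$ for all $y\in(0,1]$. Then $\mathbb E\min\{k,X\}\ge\frac45o$.*

*Proof of Theorem 1.* For $k=1$ every deterministic strategy is non-adaptive. For $k\ge2$, Lemmas 1 and 2 give the hypothesis of Claim 3 with $o=o(A_\theta)$, since $y\ln y\le0$. Integrating over $\theta$ as in (1), the random set $S$ earns at least $\frac45\mathsf{opt}$ on average. Some realization of $S$ does at least as well. ∎

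## 3. Knapsack Hiring Problem

We compress the instance to $\mathrm{poly}(1/\varepsilon)$ items of $\tilde O(\varepsilon^{-3})$ types and solve the result exactly. Sizes cannot be rounded numerically, because a tiny increase may stop two valuable candidates from fitting together. We will instead arrange that every hire of a near-optimal strategy is replaced by something no more expensive.

Let $K=1/\varepsilon$ be a sufficiently large integer. It suffices to lose $O(\varepsilon)\mathsf{opt}$. Call $w_i=p_iv_i$ the *weight* of candidate $i$. The value of a strategy equals the expected total weight of its offers. A strategy may *simulate* an offer by drawing the answer privately.

We may assume $s_i\le B$ for all $i$, so that $\max_iw_i\le\mathsf{opt}\le n\max_iw_i$. We try every scaling of the values with $\max_iw_i=2^{-j}$, $0\le j\le\lceil\log_2n\rceil$. One of these has $1/2<\mathsf{opt}\le1$. Lemmas 4 and 6 concern that scaling, while Lemma 5 holds for all of them.

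### 3.1 Preprocessing

Delete the candidates with $w_i<\varepsilon/t$. If $v_i>K$, replace $(p_i,v_i)$ by $(w_i/K,K)$. Any strategy for the new instance can be run on the original with the same value: after a modified candidate rejects, we pretend with suitable probability that the candidate accepted.

Set $t'=t$ if $t<K$, and $t'=\lfloor(1-6\varepsilon)t\rfloor$ otherwise.

**Lemma 4.** *The new instance has a strategy $\mathcal T$ of value between $\mathsf{opt}-10\varepsilon$ and $1$ that always makes at most $t'$ offers, of total weight at most $2K$.*

*Proof.* Follow an optimal strategy for the original instance. Simulate its offers to deleted candidates, which loses at most $\varepsilon$. When a modified candidate accepts, call the acceptance *genuine* with probability equal to the ratio of the old acceptance probability to the new one.

Stop at the first acceptance that is not genuine, or once the offered weight exceeds $K$. The expected offered weight is at most $1$, so each event has probability at most $\varepsilon$. The abandoned continuation is itself a feasible strategy, worth at most $1$. Stopping therefore loses at most $2\varepsilon$.

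Finally, simulate the offers at a uniformly random set of $t-t'$ time steps. This loses at most $(t-t')/t\le7\varepsilon$. ∎

### 3.2 Compressing the instance

Let $\langle z\rangle$ denote $z$ rounded down to a power of $1+\varepsilon$, and let $u_i=\langle\min\{tw_i,K^2\}\rangle/t$. Note that $\varepsilon/(2t)\le u_i\le w_i$. We distinguish three kinds of candidates and divide each kind into classes.

| Kind | Condition | Class determined by | Key | Batch weight $W$ |
|---|---|---|---|---|
| large | $v_i>\varepsilon^{10},\ w_i>\varepsilon^{15}$ | $\hat p=\langle p_i\rangle,\ \hat v=\langle v_i\rangle$ | $s_i$ | not used |
| small | $v_i>\varepsilon^{10},\ w_i\le\varepsilon^{15}$ | $u=u_i,\ \hat v=\langle v_i\rangle$ | $s_i$ | $\varepsilon^{14}$ |
| light | $v_i\le\varepsilon^{10}$ | $u=u_i$ | $s_i/v_i$ | $\varepsilon^4$ |

Each rounded parameter takes $O(K\log K)$ values. If $t<K$, every remaining candidate is large.

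The compressed instance consists of *items* $(P,V,\sigma,D)$. An item behaves like a candidate with acceptance probability $P$, value $V$ and size $\sigma$, except that playing it takes $D$ units of time. The budget and the deadline remain $B$ and $t$.

**Procedure 2** (Compress), applied to each class

1. Sort the class by increasing key and cut it into consecutive *batches*. A large batch is a single candidate. A small or light batch has weight in $[W,(1+\varepsilon)W]$, and a remainder of weight below $W$ is discarded. Let $m$ be the number of batches and $c_r$ the largest key in batch $r$.
2. Set $a_1=1$, $e_g=a_g+\lfloor a_g/K\rfloor$ and $a_{g+1}=e_g+1$. For $g=1,2,\dots$, as long as $e_g\le m$, form a *queue* from batches $a_g,\dots,e_g$, with *cap* $c=c_{e_g}$. Stop after the first queue of length at least $R=2K^{16}$.
3. Turn each batch of each queue into one item:

| Kind | $P$ | $V$ | $\sigma$ | $D$ |
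|---|---|---|---|---|
| large | $\hat p$ | $\hat v$ | $c$ | $1$ |
| small | $(1-\varepsilon)W/\hat v$ | $\hat v$ | $c$ | $(1+\varepsilon)W/u$ |
| light | $1$ | $(1-\varepsilon)W$ | $cW$ | $(1+\varepsilon)W/u$ |

The items of a queue are identical, and every queue has length $O(R)$. Since $a_{g+1}\ge(1+\varepsilon)a_g$, each class has $O(K\log K)$ queues. In total there are $O(K^3\log^3K)\le K^4$ queues, of which at most $K^3$ are light. There are at most $K^3$ classes.

**Lemma 5.** *Any strategy for the compressed instance can be carried out on the candidates, within the budget and the deadline, with no loss of expected value.*

*Proof.* Batches are disjoint and have at most $D$ members. It suffices to implement each item so that it earns at least $PV$ in expectation and reports acceptance with probability exactly $P$. It may spend up to $\sigma$ when it reports acceptance, and nothing otherwise.

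For a large or small batch, let $\rho$ be the expected value of offering to its members until one accepts. Then $\rho\ge PV$. This is immediate for a large batch. In a small batch the probabilities sum to at most $(1+\varepsilon)\varepsilon^4\le\varepsilon$, so $\rho\ge(1-\varepsilon)W$.

Make these offers with probability $PV/\rho$. This earns $PV$. It hires someone with probability at most $P$, since every member has value at least $V$. Report acceptance after every hire, and add pretended acceptances to reach probability $P$.

For a light batch, make offers until the batch ends or the hired value exceeds $W-\varepsilon^{10}$. The hired value never exceeds $W$, so the size never exceeds $cW$. The total value $X$ of the members who would accept has mean at least $W=\varepsilon^4$ and variance at most $2\varepsilon^{14}$. We therefore earn at least
$$\mathbb E\min\{X,W-\varepsilon^{10}\}\ge W-\varepsilon^{10}-\sqrt2\,\varepsilon^7\ge(1-\varepsilon)W.\qquad∎$$

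### 3.3 Compression loses little

**Lemma 6.** *The compressed instance has a strategy of value $\mathsf{opt}-O(\varepsilon)$.*

*Proof.* We assign most candidates to queues that can stand in for them, and then imitate $\mathcal T$.

*The assignment.* In each small or light class, set aside the first batch. In every class, number the remaining batches $1,2,\dots$. All keys in the batch now numbered $r$ are at least $c_r$.

Remove the batches whose numbers lie in one residue class modulo $K$. By averaging, we can choose the residue so that the expected weight $\mathcal T$ offers to removed candidates is at most $\varepsilon$. The $j$-th surviving batch then has number at least $j+\lfloor j/K\rfloor$. This is at least $e_g$ whenever $j\ge a_g$, and in particular $e_g\le m$ for such $g$.

Assign the members of the $j$-th survivor to the queue with $a_g\le j\le e_g$. If Procedure 2 stopped before forming this queue, then the last queue of the class has length at least $R$, and we assign them there. Two properties follow.

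1. Every assigned candidate has key at least the cap of its queue.
2. A queue of length $\ell<R$ is assigned at most $\ell$ batches.

Finally, cancel all assignments to small queues of length below $K^8$. This affects at most $2K^9$ batches per class, of total weight at most $4\varepsilon^5$. The first batch and the remainder weigh at most $3\varepsilon^4$ per class. Summing over classes, the expected weight that $\mathcal T$ offers to assigned candidates is $\mathsf{opt}-O(\varepsilon)$.

*The strategy.* Run $\mathcal T$ privately. When it offers to $i$, act as follows.

- If $i$ is assigned and large, play an item from its queue.
- If $i$ is assigned and small, play an item from its queue with probability $\gamma_i=(1-2\varepsilon)w_i/W$, using an independent coin.
- Otherwise, play nothing.

An item is played and accepts with probability $\hat p$, $\gamma_iP$ or $0$ respectively, and each of these is at most $p_i$. In that event, tell $\mathcal T$ that $i$ accepted. Add private acceptances to reach probability $p_i$, so that $\mathcal T$ sees correctly distributed answers.

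Let $Z$ be the running sum of $D\,(\mathbf 1[\text{an item is played}]-\gamma_i)$ over the offers to assigned small candidates. *Abort* as soon as a small queue becomes empty or $Z\ge\varepsilon t$. After an abort we play nothing more, though for the analysis we let $\mathcal T$ finish privately.

For each light queue, let $Y$ be the total weight of its assigned candidates to whom $\mathcal T$ made offers, and let $X$ be the total value of those who accepted. If $\mathcal T$ ends without an abort, play
$$\left\lfloor\frac{\min\{X,Y\}}{(1+\varepsilon)W}\right\rfloor$$
items from this queue.

*Supply.* Small queues are protected by the abort rule. Large and light queues of length below $R$ suffice by property 2. Longer ones suffice because the offered weight is at most $2K=R\varepsilon^{15}$.

*Budget.* By property 1, a large or small item is no bigger than the candidate for whom it is played. It accepts only if $\mathcal T$ hires that candidate. So our remaining budget is always at least that of $\mathcal T$, and each such item fits. The items played from a light queue have total size at most $cX$. By property 1 again, this is at most what $\mathcal T$ spent on the candidates assigned to that queue.

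*Deadline.* If $t<K$, we play at most $t$ items, each of duration $1$. Otherwise, for small and light $i$,
$$\frac{w_iD}{W}=(1+\varepsilon)\frac{w_i}{u_i}\le(1+\varepsilon)^2(1+\varepsilon^2tw_i).$$
Summing over the offers of $\mathcal T$, the time used is at most
$$(1+\varepsilon)^2(t'+2\varepsilon t)+Z\le(1-2\varepsilon)t+Z.$$
A small item has $D\le4\varepsilon^{13}t$, so the abort rule keeps $Z\le2\varepsilon t$.

*Probability of an abort.* There are three causes.

- The martingale $Z$ has variance at most $4\varepsilon^{13}t^2$. By Kolmogorov's inequality it reaches $\varepsilon t$ with probability at most $4\varepsilon^{11}$.
- Consider a small queue of length $K^8\le\ell<R$, and toss the coins of all its assigned candidates in advance. By property 2, the number of successes has mean and variance at most $(1-\varepsilon)\ell$. By Chebyshev's inequality it reaches $\ell$ with probability at most $K^2/\ell\le\varepsilon^6$. These queues contribute at most $\varepsilon^2$ in total.
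- In expectation at most $K^{14}$ small items are played. So a small queue of length at least $R$ empties with total probability at most $K^{14}/R\le\varepsilon^2$.

An abort thus has probability at most $3\varepsilon^2$.

*Value.* Before an abort, each offer to an assigned large or small candidate $i$ earns at least $(1-3\varepsilon)w_i$ in conditional expectation. Without an abort, each light queue earns at least $(1-2\varepsilon)Y-|X-Y|-\varepsilon^4$. Here $X-Y$ is the final value of a martingale with variance at most $\varepsilon^{10}\,\mathbb EY\le\varepsilon^{10}$. Over all light queues, the expected additive loss is at most $K^3(\varepsilon^5+\varepsilon^4)\le2\varepsilon$.

An abort forfeits weight at most $2K$, which costs at most $6\varepsilon$ in expectation. The strategy therefore earns $\mathsf{opt}-O(\varepsilon)$. ∎

### 3.4 The dynamic program

A state $z$ records, for each queue, how many items have been played and how many have accepted. This determines the remaining time and budget. The optimal continuation value satisfies
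$$F(z)=\max\Big\{0,\ \max_g\big[P_g\big(V_g+F(z_g^+)\big)+(1-P_g)F(z_g^-)\big]\Big\}.$$
Here $g$ ranges over the non-empty queues whose items fit in the remaining time and budget, and $z_g^+,z_g^-$ are the states after an acceptance and a rejection. There are $R^{O(K^3\log^3K)}=2^{O(K^3\log^4K)}$ states.

*Proof of Theorem 2.* For each scaling, preprocess, compress and solve the dynamic program. Keep the solution of largest value in the original units. By Lemmas 5 and 6, it gives a feasible randomized strategy of value $(1-O(\varepsilon))\mathsf{opt}$.

Each of the $O(\log n)$ scalings costs $O(n\log n)+C$ operations, where $C=2^{O(K^3\log^4K)}$. Since $C\log n\le C^2+\log^2n$, the stated bound follows after rescaling $\varepsilon$. All numbers involved have length polynomial in $K$ and the input length. ∎

## 4. A Lower Bound for Knapsack Hiring

Deterministic knapsack with a cardinality constraint has a fully polynomial approximation scheme. Uncertain acceptance rules this out.

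**Lemma 7.** *Knapsack hiring has no fully polynomial approximation scheme unless $\mathrm P=\mathrm{NP}$. Under ETH, no scheme runs in time $2^{(1/\varepsilon)^{o(1)}}$ times a polynomial in the input length.*

*Proof.* It is NP-hard to decide whether a cubic graph $G$ has an independent set of size $\kappa$ (Garey and Johnson, 1979). Add a disjoint 4-clique and number the vertices $1,\dots,N$. Set $m=\kappa+4$, $t=m+1$, $\eta=1/(6m^2)$ and $B=41N^3$.

Vertex $i$ becomes a candidate with acceptance probability $\eta$, whose size and value are both $7N^3+2N^2i+i^2$. A set $H$ of at most two vertices is then the only vertex set with its total size $s(H)$. For each such $H$, add a sure candidate, its *closer*, of size $B-s(H)>B/2$. The closer's value equals its size, plus $1/2$ if $H$ is an edge.

A team is worth more than $B$ only if it consists of an edge and its closer. Hence $\mathsf{opt}=B+Q/2$, where $Q$ is the largest probability that, within $m$ offers to vertices, two accept and the first two to do so are adjacent. This value is attained by finishing with the appropriate closer.

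Let $i_1,\dots,i_m$ be the offers made while everyone rejects. Let $d_j$ be the smaller of $m-j$ and the number of neighbors of $i_j$ outside $\{i_1,\dots,i_{j-1}\}$. After $i_j$ accepts, it is best to try $d_j$ such neighbors. The success probability then lies between $(1-m\eta)\eta^2\sum_jd_j$ and $\eta^2\sum_jd_j$.

We always have $\sum_jd_j\le3m-6$. Equality forces $i_1,\dots,i_{\kappa+1}$ to be independent, and at least $\kappa$ of them lie in $G$. Conversely, an independent set of size $\kappa$ in $G$ followed by the clique attains equality. So $Q\ge\eta^2(3m-6.5)$ in yes-instances and $Q\le\eta^2(3m-7)$ in no-instances. An accuracy $\varepsilon=1/\mathrm{poly}(N)$ separates the two. ∎

## 5. Conclusions

Hiring under a hard budget and a hard deadline can be approximated to any fixed accuracy in near-linear time, and the form of the dependence on the accuracy is best possible under ETH. For $k$ identical positions, the much simpler value-ordered dynamic program already earns $80\%$ of the optimum. We have determined its worst-case loss to first order for large $k$. We have not determined the worst ratio over all $k$, which lies between $1.146$ and $1.25$.

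## A. Appendix

### A.1 Lower bounds for value-ordered strategies

Consider Example 1 as $t\to\infty$. During the first $t-1$ steps, offer to ordinary candidates until $k-1$ accept, and then to long shots. Make the last offer to the sure candidate. The expected number of ordinary hires tends to $f_{k-1}(\tau)$, and it equals $\tau/t$ times the expected number of ordinary offers. Some long shot accepts with probability at most $1/t$. Therefore
$$\mathsf{opt}\ge1+c\tau+(1-c)f_{k-1}(\tau)-o(1).$$

A deterministic value-ordered strategy starts with the long shots. Suppose it leaves $st/\tau$ steps for the other candidates when the long shots all reject. Its behavior after a long shot accepts contributes only $o(1)$. So it earns at most
$$1+c\tau+\max_{s\ge0}\big(f_{k-1}(s)-cs\big)+o(1).$$

For $k=2$, take $c=1/3$ and $\tau=2.7$. The maximum is at $s=\ln3$, and the ratio of the two bounds tends to
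$$\frac{1.9+\frac23(1-e^{-2.7})}{1.9+\frac23-\frac13\ln3}=\frac{2.52186\ldots}{2.20046\ldots}>1.146 .$$

For large $k$, take $c=1/2$ and $\tau=k+k^{2/3}$, so that $f_{k-1}(\tau)=k-1-o(1)$. We have
$$f_{k-1}(s)-\tfrac s2=\tfrac{k-1}2-\tfrac12\,\mathbb E\,|\mathrm{Poi}(s)-(k-1)|.$$
The maximizer satisfies $\Pr[\mathrm{Poi}(s)<k-1]=1/2$. By the central limit theorem, $s=k+o(\sqrt k)$ and the expectation is $(1+o(1))\sqrt{2k/\pi}$. The two bounds are thus both $(1+o(1))k$ and differ by $(1+o(1))\sqrt{k/(2\pi)}$. This matches the guarantee $1-e^{-k}k^k/k!$ of Epstein and Ma to first order.

### A.2 Proof of Claim 3

Taking $y=1$ and $y\to0$ gives $o\le\min\{M,k\}$. Comparison (a) gives $\mathbb E\min\{k,X\}\ge f_k(M)$. Write $P=q_1q_2$ and $\kappa(y)=-0.8\,y\ln y$.

**The case $k\ge4$.** The quantity $f_k(k)/k=1-e^{-k}k^k/k!$ increases with $k$ and exceeds $0.804$ at $k=4$. By concavity, $f_k(M)\ge0.8\min\{M,k\}$.

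**The case $k=3$.** From $f_3(\mu)=3-e^{-\mu}(3+2\mu+\mu^2/2)$ we get
$$f_3(2.75)>2.214,\qquad f_3(3)>2.327,\qquad f_3(3.2)>2.408 .$$
So $f_3(M)\ge0.8\min\{M,3\}$ outside the interval $[2.75,3.2]$.

Inside it, let $\lambda=1-\min\{q_1,q_2\}$, so that $P\ge(1-\lambda)^2$. Applying (a) to the other Bernoulli variable gives
$$\mathbb E\min\{3,X\}\ge f_3(M-\lambda)+\lambda f_3'(M-\lambda)=f_3(M)+\int_0^\lambda u\,h(M-u)\,du,$$
where $h(\mu)=\mu^2e^{-\mu}/2$ is unimodal. Suppose $h\ge h_0$ on $[M-1,M]$. For every $\lambda$ we have $h_0\lambda^2/2+\kappa(1-\lambda)^2\ge h_0\kappa/(h_0+2\kappa)$. It therefore suffices to find $y$ with
$$f_3(M)+\frac{h_0\,\kappa(y)}{h_0+2\kappa(y)}\ge0.8\,\big(3+y(M-3)\big).$$
The left side is concave in $M$, so we need only check the endpoints of the following intervals.

| $M$ | $y$ | $h_0$ | $\kappa(y)\ge$ | Left side at endpoints $\ge$ | Right side at endpoints |
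|---|---|---|---|---|---|
| $[2.75,3]$ | $0.55$ | $0.224$ | $0.263$ | $2.292,\ 2.405$ | $2.29,\ 2.4$ |
| $[3,3.2]$ | $0.45$ | $0.208$ | $0.287$ | $2.403,\ 2.484$ | $2.4,\ 2.472$ |

**The case $k=2$.** From $f_2(\mu)=2-e^{-\mu}(2+\mu)$ we get $f_2(1.57)>1.256$ and $f_2(2.4)>1.6$. So we may assume that $\xi=2-M$ lies in $[-0.4,0.43]$. With $u=q_1+q_2$ we have $\nu=u-\xi$, and
$$\Phi:=2-\mathbb E\min\{2,X\}=e^{\xi-u}\big((1+P)u-\xi P\big).$$
It suffices to find $y\in(0,1]$ with
$$\Phi\le0.4+0.8\,y\xi+\kappa(y)P.\tag{3}$$
For fixed $P$ and $\xi$, the expression for $\Phi$ increases in $u$ up to $u^*=1+\xi P/(1+P)$ and then decreases.

*Suppose $\sqrt P\le0.61$.* Evaluating at $u^*$ gives
$$\Phi\le(1+P)\,e^{\xi/(1+P)-1},$$
and this bound increases with $P$. There are three subcases.

- If $\xi>P$, take $y=1$. The bound is at most $(1+\xi)e^{-1/(1+\xi)}$. This function is convex, and it lies below $0.4+0.8\xi$ at $\xi=0$ and at $\xi=0.43$, where it is less than $0.368$ and $0.711$ respectively.
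- If $\xi\le P=0$, then $\Phi\le1/e<0.4$, and (3) holds for small $y$.
- If $\xi\le P$ and $P>0$, take $y=e^{\xi/P-1}$. Then (3) follows from
$$(1+P)e^{\xi/(1+P)}-0.8\,Pe^{\xi/P}\le0.4\,e .$$
The left side is largest at $\xi=P(1+P)\ln1.25$. There it equals $1.25^P\le1.25^{0.3721}<1.087<0.4\,e$.

*Suppose $r=\sqrt P>0.61$.* Then $u\ge2r>1.22>u^*$. With $z=2r-\xi\ge0.79$,
$$\Phi\le\Psi(r):=e^{-z}(2r+zr^2).$$
For fixed $\xi$ and $r\in[0.61,1]$,
$$\Psi'(r)=2(1-r)\big((1-r)e^{-z}+rze^{-z}\big)\le2(0.64\,r)(0.402)<2(0.258)\,r .$$
We use $y=1/3$ or $y=0.56$, and both have $\kappa(y)>0.259$. So $\Psi(r)-\kappa(y)r^2$ is decreasing, and it suffices to check that
$$\Psi(0.61)\le0.4+0.8\,y\xi+0.3721\,\kappa(y).$$
The left side is convex in $\xi$, so the following endpoint values complete the proof.

| $\xi$ | $y$ | Left side at endpoints $\le$ | Right side at endpoints $\ge$ |
|---|---|---|---|
| $[-0.4,0]$ | $1/3$ | $0.361,\ 0.495$ | $0.402,\ 0.509$ |
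| $[0,0.43]$ | $0.56$ | $0.495,\ 0.688$ | $0.496,\ 0.689$ |

∎
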